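\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\def\eps{\epsilon}
\def\rr{\mathbb{R}}
\def\rn{\mathbb{R}^n}
\def\rnm{\mathbb{R}^n_-}
\def\crit{{2^{\star}}}
\def\ue{u_\eps}
\def\ve{v_\eps}
\def\qe{q_\eps}
\def\ke{k_\eps}
\def\me{\mu_\eps}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\OO{\mathcal{O}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\begin{document}

\title[Emden-Fowler equations and negative mean curvature]{Compactness and multiplicity for critical Emden-Fowler equations with a boundary singularity of negative mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $-\sum_i\partial_{ii}u+au=|u|^{\crit-2}u/|x|^s$, where $\crit=\frac{2(n-s)}{n-2}$ and $0<s<2$, on a smooth bounded domain of $\rn$, $n\geq3$, whose boundary contains $0$. Ghoussoub and Robert proved compactness at bounded energy, and the existence of infinitely many solutions, when the principal curvatures at $0$ are nonpositive and not all zero. They asked whether negative mean curvature is enough for multiplicity. We show that it is when $s$ is close to $2$, and also for every $s$ when $a$ is a large constant or the domain is small. Under negative mean curvature, we prove compactness of positive solutions with no bound on the energy, and we extend the compactness of sign-changing solutions to some indefinite second fundamental forms. Finally, for every $n$ and $s$, we show that negative mean curvature alone does not give compactness of sign-changing solutions.
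\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Let $\Omega$ be a smooth bounded domain of $\rn$, $n\geq3$, with $0\in\partial\Omega$, and let $a\in C^1(\overline\Omega)$. This paper is about the problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\Delta u+au=\dfrac{|u|^{\crit-2}u}{|x|^s}&\hbox{ in }\Omega,\\
u=0&\hbox{ on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\Delta=-\sum_i\partial_{ii}$, $s\in(0,2)$ and $\crit=\frac{2(n-s)}{n-2}$. Solutions are taken in $H^1_0(\Omega)$. We denote by $II_0$ the second fundamental form of $\partial\Omega$ at $0$, by $\alpha_1,\dots,\alpha_{n-1}$ its eigenvalues, and by $H(0)=\sum_i\alpha_i$ the mean curvature. The orientation is the one for which a ball has positive curvatures. If $a=0$ and $\Omega$ is convex, the Pohozaev identity rules out nontrivial solutions. The existence theory rests either on the hypothesis $H(0)<0$, or on the stronger one
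\begin{equation}\label{concave}
\max_i\alpha_i\leq0\quad\hbox{and}\quad\min_i\alpha_i<0.
\end{equation}

1) For least energy solutions, $H(0)<0$ is enough. After the work of Egnell \cite{eg} on cones and of Ghoussoub-Kang \cite{gk} on boundaries with negative principal curvatures, this was proved by Ghoussoub-Robert \cite{gr1,gr2}. See Li-Lin \cite{ll} for equations with two critical terms.

2) For higher energies, Ghoussoub-Robert \cite{gr2} obtained infinitely many solutions under \eqref{concave}, and asked whether $H(0)<0$ would do. The extension to Hardy-Schr\"odinger operators by Ghoussoub-Mazumdar-Robert \cite{gmr} still assumes \eqref{concave}. Our first two theorems give a positive answer in two regimes. The first allows any domain and any coercive operator.

\begin{thm}\label{th:s}
Assume that $H(0)<0$ and that $\Delta+a$ is coercive on $\Omega$. There exists $s_0=s_0(\Omega,a)\in(0,2)$ such that, for every $s\in(s_0,2)$, problem \eqref{eq} has a sequence of solutions in $C^1(\overline\Omega)$ that is unbounded in $H^1_0(\Omega)$.
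\end{thm}

The second allows any $s$. We write $B_r$ for the ball of radius $r$ centered at $0$.

\begin{thm}\label{th:nodal}
Let $s\in(0,2)$, and let $D$ be a smooth bounded domain with $0\in\partial D$ and $H(0)<0$. There exists $r_0=r_0(D,s)>0$ with the following property. Let $0<r<r_0$, and assume that either

(i) $\Omega=D$ and $a\equiv r^{-2}$, or

(ii) $\Omega$ is a smooth domain with $D\cap B_r\subset\Omega\subset D\cap B_{2r}$, and $a\equiv0$.

\noindent Then, for every $k\geq1$, problem \eqref{eq} has a solution with exactly $k$ nodal domains. For $k=2$, the conclusion holds for every $\Omega$ with $H(0)<0$ and every $a$ such that $\Delta+a$ is coercive.
\end{thm}

Note that $r_0$ does not depend on $k$. We do not settle the question of \cite{gr2} for an arbitrary triple $(\Omega,a,s)$.

3) The main theorem of \cite{gr2} is a compactness result. It concerns families $\ue\in H^1_0(\Omega)$ such that
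\begin{equation}\label{eqe}
\Delta\ue+a_\eps\ue=\frac{|\ue|^{\qe-2}\ue}{|x|^s},\qquad 2<\qe\leq\crit,\quad\qe\to\crit,\quad a_\eps\to a\hbox{ in }C^1(\overline\Omega)
\end{equation}
as $\eps\to0$. It says that a family which is \emph{bounded in $H^1_0(\Omega)$} is precompact in $C^1(\overline\Omega)$ if \eqref{concave} holds, or if $\ue\geq0$ and $H(0)<0$. Our main result improves both statements.

\begin{thm}\label{th:cpct}
Let $s\in(0,2)$, assume that $H(0)<0$, and let $(\ue)$ satisfy \eqref{eqe}. A subsequence of $(\ue)$ converges in $C^1(\overline\Omega)$ in each of the following cases.

1) $\ue\geq0$ for all $\eps$. No bound on the energy is assumed.

2) $\|\nabla\ue\|_2\leq\Lambda$ for all $\eps$, and $\max_i\alpha_i\leq\kappa|H(0)|$, where $\kappa>0$ is a constant that depends only on $n$, $s$ and $\Lambda$.

3) $(\ue)$ is bounded in $H^1_0(\Omega)$, and
$$\limsup_{\eps\to0}\,\sup_\Omega|x|^{2-s}|\ue|^{\qe-2}<\frac{(n+2)^2}{4(\crit-1)}.$$
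\end{thm}

For an interior singularity on a closed manifold, compactness without an energy bound is due to Cheikh Ali and Mazumdar \cite{cm}. For a boundary singularity, the removal of the energy bound is left open in \cite[Section 1.2]{gmr}, in connection with the stability of the Pohozaev obstruction on star-shaped domains. We treat that question, without the Hardy potential, at the end of Section \ref{sec:poho}.

One would like to drop the extra hypotheses in 2) and 3). This cannot be done.

\begin{thm}\label{th:blow}
Let $n\geq3$ and $s\in(0,2)$.

1) There exist a smooth bounded domain with $H(0)<0$ and a family $(\ue)$ satisfying \eqref{eqe} with $a_\eps\equiv0$, bounded in $H^1_0(\Omega)$, such that $\|\ue\|_\infty\to\infty$.

2) If $n\geq4$, such a family exists on a domain with any prescribed principal curvatures for which $\alpha_1=\alpha_2>0$.
\end{thm}

The curvatures $(\eta,\eta,-1,\dots,-1)$ are allowed for every $\eta>0$. So for $n\geq4$, the constant $\kappa$ of Theorem \ref{th:cpct} must tend to $0$ as $\Lambda\to\infty$. The domain in 1) can be chosen as in Theorem \ref{th:nodal}(ii), and then \eqref{eq} has infinitely many solutions although compactness fails.

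Parts 2) and 3) of Theorem \ref{th:cpct} use the blow-up analysis of \cite{gr2}. Part 1) follows Schoen's scheme of isolated simple blow-up points, as developed by Li \cite{li}; see also Druet-Laurain \cite{dl}. For Theorem \ref{th:s}, we truncate the nonlinearity at a height where all bubbles are axially symmetric, and we show that the truncation is never reached. Theorem \ref{th:nodal} is a nonradial version of Nehari's method, used for radial critical problems by Cerami-Solimini-Struwe \cite{css}. It relies on optimal partitions and on the differential inequalities of Conti-Terracini-Verzini \cite{ctv}; see \cite{cpt} for partitions in the Yamabe setting. The point here is that the cells are nested, however many there are.

Section \ref{sec:prel} collects the tools. Section \ref{sec:est} gives pointwise estimates for positive solutions, and Section \ref{sec:poho} proves Theorem \ref{th:cpct}. Section \ref{sec:blow} proves Theorem \ref{th:blow}, and Section \ref{sec:mult} proves Theorems \ref{th:s} and \ref{th:nodal}. The appendices deal with ground states in wedges and with a bound on the genus.

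\section{Basic facts and preliminary lemmas}\label{sec:prel}

For an open set $\OO$, the space $H^1_0(\OO)$ is the completion of $C_c^\infty(\OO)$ for the norm $\|\nabla u\|_2$. Its elements are extended by zero. We pass to subsequences without comment. We write $x=(x_1,x')$ and $\rnm=\{x_1<0\}$, and we choose coordinates such that $\Omega=\{x_1<\varphi_0(x')\}$ near $0$, with $\varphi_0(x')=-\frac12II_0(x',x')+O(|x'|^3)$. The chart $\varphi(x)=(x_1+\varphi_0(x'),x')$ flattens the boundary and preserves volume. The outward normal $\nu$ satisfies
\begin{equation}\label{xnu}
(x,\nu)=\tfrac12II_0(x',x')+O(|x|^3)\quad\hbox{on }\partial\Omega.
\end{equation}
We set
$$Q_a(u)=\int(|\nabla u|^2+au^2),\qquad N(u)=\int\frac{|u|^\crit}{|x|^s},\qquad\E_a(u)=\frac{Q_a(u)^{\crit/(\crit-2)}}{N(u)^{2/(\crit-2)}},$$
and $e(u)=|\nabla u|^2+|x|^{-2}u^2+|x|^{-s}|u|^\crit$. A function $u\neq0$ is \emph{normalized} if $Q_a(u)=N(u)$, and then both are equal to $\E_a(u)$. A \emph{scale} of $u$ is a radius $\mu$ such that $B_\mu$ carries half of $N(u)$. For $2<q\leq\crit$, we set
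$$\gamma=\frac{2-s}{q-2},\qquad\sigma=2\gamma-(n-2)\geq0,$$
and we write $\gamma_\eps,\sigma_\eps$ when $q=\qe$.

A \emph{bubble} is a nonzero solution $U\in H^1_0(\rnm)$ of $\Delta U=|U|^{\crit-2}U/|x|^s$. We define
$$\K(U)=\int_{\partial\rnm}II_0(x,x)|\nabla U|^2,\qquad M(U)=\int_{\partial\rnm}|x|^2|\nabla U|^2.$$
We use the following results from \cite{gr2} (Propositions 2.1, 3.1, 6.1, 8.1 and 10.1 of the arXiv version).

\begin{prop}[Ghoussoub-Robert]\label{prop:gr}
(a) Solutions of \eqref{eqe} and bubbles are $C^1$ up to the boundary, and $C^2$ away from $0$.

(b) A positive bubble with $U\leq C(1+|x|)^{1-n}$ depends only on $x_1$ and $|x'|$.

(c) Let $(\ue)$ satisfy \eqref{eqe} and be bounded in $H^1_0(\Omega)$. If it is bounded in $L^\infty$, a subsequence converges in $C^1(\overline\Omega)$. If $\|\ue\|_\infty\to\infty$, there are $\ke\to0$ and a bubble $U$ such that, along a subsequence,
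$$\ke^{\gamma_\eps}\ue(\ke\,\cdot)\to U\hbox{ in }C^1_{loc}(\rnm)\quad\hbox{and}\quad\K(U)\geq0.$$
\end{prop}

In (c), $U$ is the bubble of largest scale, and $\K(U)$ is a positive multiple of $\lim(\crit-\qe)/\ke$. Since $\sigma_\eps\geq0$, we have $\|\nabla U\|_2\leq\liminf\|\nabla\ue\|_2$.

The Kelvin transform of a bubble is a bubble. By (a), every bubble therefore satisfies $|U|+|x||\nabla U|\leq C|x|(1+|x|)^{-n}$. Let $\psi\equiv1$, or let $\psi$ be smooth away from $0$ and homogeneous of degree $2$. Multiplying the equation by $\psi\partial_1U$ gives
\begin{equation}\label{rellich}
\int_{\partial\rnm}\psi|\nabla U|^2=\int_{\rnm}\Big(2\partial_1U(\nabla U,\nabla\psi)-\partial_1\psi|\nabla U|^2+\frac2\crit\partial_1(\psi|x|^{-s})|U|^\crit\Big).
\end{equation}
The case $\psi\equiv1$, applied to the Kelvin transform, reads
\begin{equation}\label{mass}
M(U)=\frac{2s}\crit\int_{\rnm}|x_1|\frac{|U|^\crit}{|x|^s}>0.
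\end{equation}
In particular,
\begin{equation}\label{axial}
\K(U)=\frac{H(0)}{n-1}M(U)<0\quad\hbox{if $U$ is axially symmetric and }H(0)<0.
\end{equation}

We recall that the Hardy inequality $\int|\nabla w|^2\geq c\int w^2/|x|^2$ has best constant $c=n^2/4$ in a half-space, and $c=(n+2)^2/4$ in a quarter-space. Since $n^2/4>2$, the inequality
\begin{equation}\label{hardy}
Q_b(w)\geq2\int\frac{w^2}{|x|^2}\quad\hbox{for all }w\in H^1_0(\OO)
\end{equation}
holds with $b=0$ for $\OO=\rnm$, and for $\OO=\Omega\cap B_\delta$ with $\delta$ small. By a partition of unity, it holds for $\OO=\Omega$ when $b$ is a large constant. The first lemma is an estimate of Agmon type.

\begin{lem}\label{lem:agmon}
There are $\eta_0,C>0$, depending only on $n$ and $s$, with the following property. Assume \eqref{hardy} with a constant $b\geq0$, where $b=0$ if $\OO$ is unbounded. Let $0\leq u\in H^1_0(\OO)$ satisfy $\Delta u+bu\leq Vu/|x|^s$, with $V\geq u^{\crit-2}$. Let $R>0$.

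If $\int_{|x|>R}V^{\crit/(\crit-2)}|x|^{-s}\leq\eta_0$, then $\int|x|^2e(u)\leq CR^2\int e(u)$.

If $\int_{|x|<R}V^{\crit/(\crit-2)}|x|^{-s}\leq\eta_0$, then $\int|x|^{-2}e(u)\leq CR^{-2}\int e(u)$.
\end{lem}

\begin{proof}
We rescale so that $R=1$, and we let $\phi=\min\{(|x|^{\pm1}-1)^+,L\}$ according to the case. Testing with $\phi^2u$ gives
$$Q_b(\phi u)\leq\int\frac{V(\phi u)^2}{|x|^s}+\int|\nabla\phi|^2u^2.$$
For $\eta_0$ small, the H\"older and Hardy-Sobolev inequalities bound the first term by $\frac1{10}Q_b(\phi u)$. We have $|x|^2|\nabla\phi|^2\leq(\phi+1)^2\leq\frac32\phi^2+3$. So by \eqref{hardy}, the second term is at most $\frac34Q_b(\phi u)+3\int e(u)$. Hence $Q_b(\phi u)\leq20\int e(u)$, and the same bounds give $\int\phi^2e(u)\leq C\int e(u)$. We conclude by letting $L\to\infty$.
\end{proof}

We also need ground states in wedges. Let $\Sigma_0=\rn$, and for $m\geq1$ let
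$$\Sigma_m=\{x\in\rn:\ |\arg(x_2+ix_3)|<\pi/(2m)\}.$$
Let $W_m=\Sigma_m\cap\rnm$, and let $E_m>0$ be the infimum of $\E_0$ on $H^1_0(W_m)\setminus\{0\}$. Then $S_m=E_m^{1-2/\crit}$ is the best constant in $Q_0\geq S_mN^{2/\crit}$. Let $\G_m$ be the set of nonnegative normalized minimizers of scale $1$. The next lemma is classical (compare \cite{eg}).

\begin{lem}\label{lem:ground}
Every nonnegative normalized minimizing sequence for $E_m$ of scale $1$ has a subsequence that converges in $H^1_0(W_m)$ to an element of $\G_m$.
\end{lem}

\begin{proof}
Suppose that the weak limit is zero. Since $\crit<\frac{2n}{n-2}$, the sequence tends to $0$ in $L^\crit_{loc}(\rn\setminus\{0\})$. Cutting it off near $|x|=1$ then gives $E_m\geq2S_m(E_m/2)^{2/\crit}$, which is false. So the weak limit is not zero. The Brezis-Lieb lemma and the strict subadditivity of $t\mapsto t^{2/\crit}$ give strong convergence.
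\end{proof}

An element of $\G_m$ is positive in $W_m$, and its odd reflections across the walls of $\Sigma_m$ form a bubble. Since $e_1$ is tangent to these walls, \eqref{rellich} and \eqref{mass} remain true with all integrals restricted to $\Sigma_m$. This is how $\K$ and $M$ are understood on $\G_m$.

\begin{lem}\label{lem:exp}
Fix $\delta>0$ small and let $\me\to0$. Let $V_\eps\in H^1_0(W_m\cap B_{\delta/\me})$ converge to $U\in\G_m$ in $H^1_0(W_m)$, with $\int|x|^2e(V_\eps)\leq C$. Define $w_\eps$ by $w_\eps(\varphi(x))=\me^{-(n-2)/2}V_\eps(x/\me)$. Then $\int w_\eps^2=O(\me^2)$ and
$$\E_0(w_\eps)=\E_0(V_\eps)+\frac{\crit}{2(\crit-2)}\K(U)\me+o(\me).$$
\end{lem}

\begin{proof}
The first assertion follows by scaling. The expansion of $\varphi_0$ gives $Q_0(w_\eps)=Q_0(V_\eps)+\me K_1(V_\eps)+O(\me^2)$ and $N(w_\eps)=N(V_\eps)+\me K_2(V_\eps)+O(\me^2)$, where
$$K_1(V)=2\int\partial_1V\,II_0(x',\nabla'V),\qquad K_2(V)=\frac s2\int x_1II_0(x',x')\frac{|V|^\crit}{|x|^{s+2}}.$$
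These integrands are bounded by $C|x|e(V)$, so the weighted bound yields $K_i(V_\eps)\to K_i(U)$. By \eqref{rellich} with $\psi=\frac12II_0(x',x')$, we have $K_1(U)-\frac2\crit K_2(U)=\frac12\K(U)$. Since $Q_0(U)=N(U)$, the lemma follows.
\end{proof}

\section{Pointwise estimates without an energy bound}\label{sec:est}

In this section, $\ue>0$ satisfies \eqref{eqe}. We assume nothing on the energy or on the curvature. We write $d(x)=d(x,\partial\Omega)$ and $m(r,u)=\max_{\partial B_r}u$.

\begin{prop}\label{prop:est}
There are $C,\delta>0$ such that
\begin{equation}\label{univ}
|x|^{2-s}\ue^{\qe-2}\leq C\quad\hbox{in }\Omega,
\end{equation}
and such that, for $r\leq\delta$ and $x\in\Omega$ with $r/4\leq|x|\leq4r$,
\begin{equation}\label{harnack}
\frac{m(r,\ue)}{Cr}\leq\frac{\ue(x)}{d(x)}\leq\frac{Cm(r,\ue)}r,\qquad|\nabla\ue(x)|\leq\frac{Cm(r,\ue)}r.
\end{equation}
If $\max\ue=\ke^{-\gamma_\eps}\to\infty$, then $\ke^{\gamma_\eps}\ue(\varphi(\ke\,\cdot))$ converges to a positive bubble $U$, in $C^0_{loc}(\overline{\rnm})$ and in $C^1_{loc}(\overline{\rnm}\setminus\{0\})$.
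\end{prop}

\step{3.1} We prove \eqref{univ} and \eqref{harnack}. Suppose that the maximum $A_\eps$ of $|x|^{2-s}\ue^{\qe-2}$, attained at $y_\eps$, tends to infinity. Let $l_\eps=|y_\eps|A_\eps^{-1/2}=o(|y_\eps|)$. The functions $\ue(y_\eps+l_\eps x)/\ue(y_\eps)$ are at most $1+o(1)$ on bounded sets. They converge to a bounded positive solution of $\Delta v=v^{\crit-1}$, either in $\rn$ or in a half-space with zero boundary values. Since $\crit<\frac{2n}{n-2}$, no such solution exists, by the Liouville theorems of Gidas-Spruck \cite{gs}. This proves \eqref{univ}.

It follows that $\Delta\ue=c_\eps\ue$ with $|c_\eps|\leq C|x|^{-2}$. After rescaling by $r$, the estimates \eqref{harnack} are the Harnack inequality up to a smooth boundary and the gradient estimate, for an equation with a bounded potential.

\step{3.2} The rescaled functions are bounded by $1$, and their Laplacians are bounded by $C|x|^{-s}$ on bounded sets. By \eqref{univ}, their maximum points stay bounded. Elliptic estimates give convergence, in the stated sense, to a solution $0<U\leq1$ of $\Delta U=U^{\crit-1}/|x|^s$ in $\rnm$. It vanishes on $\partial\rnm$, and $U\leq C|x|^{-(n-2)/2}$. We claim that $U$ has finite energy.

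\smallskip\noindent{\it Proof of the Claim:} Let $S_-=S^{n-1}\cap\rnm$, and write
\begin{equation}\label{cyl}
U(x)=|x|^{-\frac{n-2}2}w(t,\theta),\qquad t=\ln|x|,\quad\theta=x/|x|\in S_-.
\end{equation}
Then $w$ is a bounded solution of $\Delta w+\frac{(n-2)^2}4w=w^{\crit-1}$ on $\rr\times S_-$, and it decays exponentially in $C^1$ as $t\to-\infty$. With $G(w)=w^\crit/\crit$, the quantity
\begin{equation}\label{ham}
\int_{S_-}\Big(\frac12(\partial_tw)^2-\frac12|\nabla_\theta w|^2-\frac{(n-2)^2}8w^2+G(w)\Big)d\theta
\end{equation}
does not depend on $t$, so it is zero.

We use moving planes in $t$. Let $w_\tau(t,\theta)=w(2\tau-t,\theta)$, and let $z_\tau=(w-w_\tau)^+$ on $\{t<\tau\}$. Then $z_\tau\leq w$ and $\Delta z_\tau\leq(\crit-1)w^{\crit-2}z_\tau$. Hence $z_\tau\in H^1_0$ and
$$\|\nabla z_\tau\|_2^2\leq C\Big(\int_{\{z_\tau>0\}}w^\crit\Big)^{1-2/\crit}\|\nabla z_\tau\|_2^2.$$
So $z_\tau=0$ whenever the integral in parentheses is small, and in particular for $\tau$ near $-\infty$. Let $\tau_0$ be the supremum of the numbers below which all $z_\tau$ vanish.

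If $\tau_0=+\infty$, then $w$ increases to a positive solution $w_\infty(\theta)$. The quantity \eqref{ham} is then $-(\frac12-\frac1\crit)\int w_\infty^\crit<0$, a contradiction. So $\tau_0$ is finite. If $w<w_{\tau_0}$ on $\{t<\tau_0\}$, dominated convergence shows that the integral is small for $\tau$ near $\tau_0$, against the definition of $\tau_0$. By the strong maximum principle, $w=w_{\tau_0}$. Thus $w$ decays exponentially at both ends, and $U$ is a bubble.\hfill$\Box$

\section{The Pohozaev identity and compactness}\label{sec:poho}

\step{4.1} We state the identity in a form that also covers a truncated equation. For $2<q\leq\crit$ and $0<\lambda\leq\infty$, let
\begin{equation}\label{trunc}
f(x,u)=\min\{|x|^{2-s}|u|^{q-2},\lambda\}\frac u{|x|^2},\qquad F(x,u)=\int_0^uf(x,t)\,dt.
\end{equation}
Since $F$ has the form $|x|^{-2-2\gamma}G(|x|^\gamma u)$, we have
$$nF+(x,\nabla_xF)-\tfrac{n-2}2uf=\sigma(\tfrac12uf-F)\geq0.$$
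Let $u\in H^1_0(\Omega)$ be a bounded solution of $\Delta u+au=f(x,u)$, and set
$$P(r,u)=\int_{\Omega\cap\partial B_r}\Big(\frac{n-2}2u\partial_ru+r(\partial_ru)^2-\frac r2|\nabla u|^2+rF(x,u)-\frac r2au^2\Big).$$
Since $|\nabla u|\leq C/|x|$, we have $P(r,u)\to0$ as $r\to0$. Multiplying the equation by $(x,\nabla u)+\frac{n-2}2u$ then gives
\begin{equation}\label{poho}
\begin{split}
P(r,u)={}&\sigma\int_{\Omega\cap B_r}\Big(\frac12uf-F\Big)-\int_{\Omega\cap B_r}\Big(a+\frac{(x,\nabla a)}2\Big)u^2\\
&-\frac12\int_{\partial\Omega\cap B_r}(x,\nu)|\nabla u|^2.
\end{split}
\end{equation}
On $\rnm$, with $a=0$ and $\sigma=0$, the change of variables \eqref{cyl} turns $P$ into \eqref{ham}. We also use the notation $P$ with $F=\lambda u^2/(2|x|^2)$, $\lambda\geq0$. In that case, if $w=h(t)|\theta_1|$, then
\begin{equation}\label{mode}
P=c_n\big(h'^2+(\lambda-n^2/4)h^2\big),\qquad c_n>0.
\end{equation}

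\step{4.2} {\it Proof of part 1) of Theorem \ref{th:cpct}.} A family that is bounded in $L^\infty$ is bounded in $H^1_0(\Omega)$. By Proposition \ref{prop:gr}(c), it is therefore enough to exclude that $\ue>0$ and $\max\ue\to\infty$. Assume this, let $\ke$ and $U$ be as in Proposition \ref{prop:est}, and set $\ve=\ke^{\gamma_\eps}\ue(\ke\,\cdot)$. Then $\ve$ solves the same equation on $\Omega/\ke$, with potential $\ke^2a_\eps(\ke x)$.

Fix $\beta\in(\frac n2,n-1)$. Hopf's lemma, applied to the Kelvin transform of $U$, gives $m(r,U)\sim cr^{1-n}$ as $r\to\infty$, with $c>0$. So there is $R_0$ such that $m(2r,U)<2^{-\beta}m(r,U)$ for $r\geq R_0$. Let $R_\eps$ be the largest number in $[R_0,\delta/\ke]$ such that
\begin{equation}\label{neck}
m(2r,\ve)\leq2^{-\beta}m(r,\ve)\quad\hbox{for all }r\in[R_0,R_\eps].
\end{equation}
Then $R_\eps\to\infty$. By \eqref{neck} and \eqref{harnack},
$$\ve+|x||\nabla\ve|\leq C(1+|x|)^{-\beta}\quad\hbox{for }|x|\leq R_\eps.$$
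We apply \eqref{poho} to $\ve$ with $r=R_\eps$. The first term is nonnegative. The second is $O(\ke^2)$, because $2\beta>n$. For the third, we use \eqref{xnu} and dominated convergence. With Proposition \ref{prop:gr}(b) and \eqref{axial}, we get
\begin{equation}\label{lower}
\liminf_{\eps\to0}\frac{P(R_\eps,\ve)}\ke\geq-\frac14\K(U)>0.
\end{equation}

\noindent{\it Case 1:} $\ke R_\eps\geq c>0$. By \eqref{univ} and \eqref{harnack}, $|P(R_\eps,\ve)|\leq CR_\eps^{n-2-2\beta}=O(\ke^2)$. This contradicts \eqref{lower}.

\smallskip\noindent{\it Case 2:} $\ke R_\eps\to0$. Then equality holds in \eqref{neck} at $r=R_\eps$. Let $m_\eps=m(R_\eps,\ve)$. By \eqref{harnack}, the functions $\ve(R_\eps\,\cdot)/m_\eps$ are locally bounded away from $0$. Moreover $R_\eps^{2-s}m_\eps^{\qe-2}\to0$, because $\beta>\frac{n-2}2$. So they converge, locally in $C^1$ up to the boundary, to a nonnegative harmonic function on $\rnm$ that vanishes on $\partial\rnm\setminus\{0\}$. Such a function has the form $|x_1|(A|x|^{-n}+A')$. Here $A+A'=1$ and $2^{1-n}A+2A'=2^{-\beta}$, so $A>0$ and $A'>0$. By \eqref{mode} with $\lambda=0$,
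$$R_\eps^{2-n}m_\eps^{-2}P(R_\eps,\ve)\to-c_nn^2AA'<0.$$
This also contradicts \eqref{lower}.\hfill$\Box$

\step{4.3} {\it Proof of part 2).} We claim that there is $\kappa=\kappa(n,s,\Lambda)>0$ such that
\begin{equation}\label{pinch}
\int_{\partial\rnm}(x,\xi)^2|\nabla U|^2\geq\kappa M(U)
\end{equation}
for every unit vector $\xi\in\partial\rnm$ and every bubble with $\|\nabla U\|_2\leq\Lambda$.

We may assume that $\eta_0<E_0$. After a dilation, we may then assume that $\int_{|x|>1}|U|^\crit|x|^{-s}=\eta_0$. Lemma \ref{lem:agmon}, applied to $|U|$, gives $\int|x|^2e(U)\leq C(n,s,\Lambda)$. So $M(U)$ is bounded, by \eqref{mass}. The equation is subcritical away from $0$, so a sequence of such bubbles converges in $C^1_{loc}(\overline{\rnm}\setminus\{0\})$. By the weighted bound, the limit still has mass $\eta_0$ outside $B_1$, so it is a bubble. By \eqref{mass}, its gradient is nonzero on an open subset of $\partial\rnm$. Hence the left-hand side of \eqref{pinch} is bounded away from zero, which proves the claim.

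Let $M_i$ be the left-hand side of \eqref{pinch} for the $i$-th principal direction, and let $M=M(U)=\sum_iM_i$. If $\max_i\alpha_i\leq\kappa|H(0)|$, then
$$\K(U)=\sum_i\alpha_i(M_i-\kappa M)+\kappa H(0)M\leq-(n-1)\kappa^2|H(0)|M<0.$$
Proposition \ref{prop:gr}(c) now excludes blow-up.\hfill$\Box$

\step{4.4} {\it Proof of part 3).} If blow-up occurs, the bubble of Proposition \ref{prop:gr}(c) satisfies $(\crit-1)|x|^{2-s}|U|^{\crit-2}\leq c$ for some $c<(n+2)^2/4$. Let $\tau$ be the reflection across a hyperplane that contains the $x_1$-axis. The function $z=U-U\circ\tau$ vanishes on the boundary of a quarter-space, and $|\Delta z|\leq c|z|/|x|^2$. The Hardy inequality in the quarter-space gives $z=0$. So $U$ is axially symmetric, and \eqref{axial} contradicts $\K(U)\geq0$.\hfill$\Box$

\medskip\noindent{\bf Remark.} Assume that $(x,\nu)\geq0$ on $\partial\Omega$, that $II_0\neq0$, and that $a+\frac12(x,\nabla a)\geq0$. Then \eqref{eq} has no positive solution, of any energy, for potentials close to $a$ in $C^1$. Indeed, let $\ue>0$ satisfy \eqref{eqe} with $\qe=\crit$. By \eqref{poho} with $r$ large, $\int_{\partial\Omega}(x,\nu)|\nabla\ue|^2\leq o(1)\int\ue^2$. On the other hand, $(x,\nu)\geq c|x|^2$ on a sector of $\partial\Omega$ with vertex $0$. So \eqref{harnack} and the Harnack inequality away from $0$ give
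$$\int_{\partial\Omega}(x,\nu)|\nabla\ue|^2\geq c\int_0^\delta m(r,\ue)^2r^{n-2}\,dr\geq c'\int_\Omega\ue^2,$$
a contradiction. For solutions of bounded energy, this is \cite[Corollary 1]{gmr}.

\section{Concentration at low energy and examples of blow-up}\label{sec:blow}

We fix a smooth bounded domain $D$ with $0\in\partial D$, with no assumption on the curvature. We call $(\Omega,a)$ an \emph{$r$-pair} if it satisfies (i) or (ii) of Theorem \ref{th:nodal}. The next proposition is used for both Theorem \ref{th:blow} and Theorem \ref{th:nodal}.

\begin{prop}\label{prop:conc}
Let $m\geq0$, and let $(\Omega_\eps,a_\eps)$ be $r_\eps$-pairs with $r_\eps\to0$. Let $0\leq\ue\in H^1_0(\Omega_\eps\cap\Sigma_m)$ be normalized and of scale $\me$. Assume that
$$\Delta\ue+a_\eps\ue\leq\frac{\ue^{\crit-1}}{|x|^s}\hbox{ in }\Omega_\eps\cap\Sigma_m,\qquad\E_{a_\eps}(\ue)\leq E_m.$$
Then, along a subsequence, $\me=o(r_\eps)$ and $\tilde u_\eps=\me^{(n-2)/2}\ue(\me\,\cdot)$ converges in $H^1_0(\rn)$ to some $U\in\G_m$. Moreover,
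\begin{equation}\label{tails}
\int(|x|^2+|x|^{-2})e(\tilde u_\eps)\leq C\qquad\hbox{and}\qquad\K(U)\leq0.
\end{equation}
\end{prop}

\begin{proof}
For both types of pairs, $\int\ue^2\leq Cr_\eps^2$. So the integral of $\ue^2/|x|^2$ over $\{|x|>\sqrt{r_\eps}\}$ tends to $0$. By the H\"older and Sobolev inequalities, so does that of $\ue^\crit/|x|^s$. We cut $\ue$ off between the radii $\sqrt{r_\eps}$ and $2\sqrt{r_\eps}$, and compose with $\varphi$. This gives $\ve\in H^1_0(W_m)$ with $N(\ve)=N(\ue)+o(1)$ and $Q_0(\ve)\leq Q_0(\ue)+o(1)$. Since $N(\ue)\geq c>0$,
$$E_m\leq\E_0(\ve)\leq\E_0(\ue)+o(1)\leq\E_{a_\eps}(\ue)+o(1)\leq E_m+o(1).$$
Hence $(\ve)$ is minimizing and $a_\eps\int\ue^2\to0$.

By Lemma \ref{lem:ground}, the functions $\ve$, dilated to scale $1$, converge to some $U\in\G_m$. Since $U>0$ in $W_m$, the scale of $\ve$ is $o(\sqrt{r_\eps})$ and is equivalent to $\me$. So $\tilde u_\eps\rightharpoonup U$, and the convergence is strong because $Q_0(\ue)\to E_m$. In case (i), $(\me/r_\eps)^2\int\tilde u_\eps^2\to0$. In case (ii), $\tilde u_\eps$ is supported in $\overline B_{2r_\eps/\me}$. In both cases, $\me=o(r_\eps)$.

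For $\eps$ small, \eqref{hardy} holds on $\Omega_\eps$ with $b=a_\eps$. Lemma \ref{lem:agmon} and the strong convergence give the first part of \eqref{tails}. Consequently, cutting $\ue$ off at a fixed small radius changes $\E_0(\ue)$ by $O(\me^2)$. Lemma \ref{lem:exp} then yields
$$E_m\geq\E_0(\ue)\geq E_m+\frac\crit{2(\crit-2)}\K(U)\me+o(\me),$$
so $\K(U)\leq0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{th:blow}:} For $m\geq1$, let $\Gamma_m$ be the group generated by the reflections across the walls of $\Sigma_m$. Proposition \ref{prop:aniso} of Appendix A provides an integer $m\geq1$ and a $\Gamma_m$-invariant form $II_0$, with the required curvatures, such that $\K>0$ on $\G_m$. Let $D$ be a smooth bounded $\Gamma_m$-invariant domain with this second fundamental form at $0$. For $r$ small, let $\Omega$ be a smooth $\Gamma_m$-invariant domain with $D\cap B_r\subset\Omega\subset D\cap B_{2r}$. By Proposition \ref{prop:conc}, we can fix $r$ so small that the critical equation, with $a=0$, has no nonzero solution $0\leq u\in H^1_0(\Omega\cap\Sigma_m)$ with $Q_0(u)\leq E_m$.

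For $q<\crit$, the infimum $S(q)$ of $Q_0(u)(\int|u|^q|x|^{-s})^{-2/q}$ on $H^1_0(\Omega\cap\Sigma_m)$ is attained. A multiple $u_q\geq0$ of a minimizer solves $\Delta u_q=u_q^{q-1}/|x|^s$, with $Q_0(u_q)=S(q)^{q/(q-2)}$. Small dilates of functions in $C_c^\infty(W_m)$ are admissible test functions. With the Hardy-Sobolev inequality, we get
$$0<\liminf_{q\to\crit}Q_0(u_q)\leq\limsup_{q\to\crit}Q_0(u_q)\leq E_m.$$
By odd reflection, $u_q$ extends to a solution on $\Omega$. If a subsequence were bounded in $L^\infty$, it would converge in $C^1(\overline\Omega)$, and the limit would contradict the choice of $r$. Hence $\|u_q\|_\infty\to\infty$ as $q\to\crit$.\hfill$\Box$

\section{Proof of multiplicity}\label{sec:mult}

In this section, $H(0)<0$, the operator $\Delta+a$ is coercive, and we write $Q=Q_a$ and $\E=\E_a$.

\subsection{Proof of Theorem \ref{th:s}}
The problem $\Delta v+av=\lambda v/|x|^2$ in $H^1_0(\Omega)$ is symmetric, so it has at most countably many eigenvalues. It does not involve $s$. We fix
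$$\frac{n^2}4<\lambda<\frac{(n+2)^2}4$$
that is not an eigenvalue. For $2<q<\crit$ and $f,F$ as in \eqref{trunc}, we set
$$I_q(u)=\frac12Q(u)-\int_\Omega F(x,u).$$
This functional is even and $C^1$. Since $|f|\leq|u|^{q-1}/|x|^s$ with $q$ subcritical, its nonlinear part is compact and its critical points are bounded.

\step{6.1} We claim that there is $s_0<2$ with the following property. If $s>s_0$, if $\sigma\leq2-s$, and if $u$ is a critical point of $I_q$ with $\sigma I_q(u)\leq1$, then
\begin{equation}\label{below}
|x|^{2-s}|u|^{q-2}\leq\lambda\quad\hbox{in }\Omega.
\end{equation}

\noindent{\it Proof of the Claim:} We start with a Liouville property.

\smallskip\noindent(L) {\it Let $\Delta v=\lambda v/|x|^2$ in $\rnm$, with $v=0$ on $\partial\rnm\setminus\{0\}$ and $|v|\leq|x|^{-(n-2)/2}$. If $P(1,v)=0$, then $v=0$.}

\smallskip\noindent To see this, we use the variables \eqref{cyl} and expand in spherical harmonics that are odd in $\theta_1$. A coefficient of degree $j\geq1$ is a bounded solution of $h''=((j+\frac{n-2}2)^2-\lambda)h$ on $\rr$. It vanishes for $j\geq2$, because $\lambda<(n+2)^2/4$. It vanishes for $j=1$ by \eqref{mode}, because $\lambda>n^2/4$.

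Suppose that the claim fails for $s_\eps\to2$, $\qe$ and $\ue$. Then $\qe\to2$ and $\gamma_\eps\to\frac{n-2}2$. Let $A_\eps=\max|x|^{\gamma_\eps}|\ue|$, attained at $x_\eps\neq0$. We have $A_\eps^{\qe-2}>\lambda>1$, so $A_\eps\to\infty$. Let $\ve=\ue/A_\eps$, so that $|\ve|\leq|x|^{-\gamma_\eps}$. For $t\in[0,1]$,
$$0\leq\big(\lambda-\min\{(A_\eps t)^{\qe-2},\lambda\}\big)t\leq\lambda t(1-t^{\qe-2}),$$
and the right-hand side tends to $0$ uniformly. Hence, uniformly in $\Omega$,
$$\Delta\ve+a\ve=\frac{\lambda\ve}{|x|^2}+\frac{o(1)}{|x|^{2+\gamma_\eps}},\qquad\frac{F(x,\ue)}{A_\eps^2}=\frac{\lambda\ve^2}{2|x|^2}+\frac{o(1)}{|x|^{2+2\gamma_\eps}}.$$
Elliptic estimates on annuli give $|\nabla\ve|\leq C|x|^{-1-\gamma_\eps}$. Since $\int_\Omega(\frac12\ue f-F)=I_{\qe}(\ue)$, the identity \eqref{poho} gives
\begin{equation}\label{small}
\frac{|P(r,\ue)|}{A_\eps^2}\leq\frac1{A_\eps^2}+C\int_{\Omega\cap B_r}\ve^2+C\int_{\partial\Omega\cap B_r}|x|^2|\nabla\ve|^2\leq\frac1{A_\eps^2}+Cr^{1-\sigma_\eps}.
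\end{equation}

\noindent{\it Case 1:} $\rho_\eps=|x_\eps|\to0$. The functions $\rho_\eps^{\gamma_\eps}\ve(\rho_\eps\,\cdot)$ converge, locally in $C^1$ away from $0$, to a nonzero solution $v$ of the problem in (L). By \eqref{small}, $P(1,v)=\lim\rho_\eps^{\sigma_\eps}A_\eps^{-2}P(\rho_\eps,\ue)=0$. This contradicts (L).

\smallskip\noindent{\it Case 2:} $|x_\eps|\geq c>0$. Then $\ve\to v\neq0$ in $C^1_{loc}(\overline\Omega\setminus\{0\})$, where $\Delta v+av=\lambda v/|x|^2$. Let $\omega(r)=\sup_{\Omega\cap B_r}|x|^{(n-2)/2}|v|\leq1$. We pass to the limit in the first inequality of \eqref{small} by dominated convergence, and we use the gradient estimate for $v$. This gives
\begin{equation}\label{omega}
|P(r,v)|\leq Cr\,\omega(2r)^2.
\end{equation}

We show that there is $\tau\in(0,1)$ such that $\omega(\tau r)\leq\frac12\omega(r)$ for all $r\leq\tau$. If not, there are $r_j\to0$ and points $y_j$ with $|y_j|=o(r_j)$ and $|y_j|^{(n-2)/2}|v(y_j)|>\frac12\omega(r_j)$. The functions $|y_j|^{(n-2)/2}v(|y_j|\,\cdot)/\omega(r_j)$ converge to a nonzero solution of the problem in (L). By \eqref{omega}, this solution has $P=0$, which is impossible.

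So $\omega(r)\leq Cr^\delta$ for some $\delta>0$, and the gradient estimate gives $v\in H^1_0(\Omega)$. Thus $\lambda$ is an eigenvalue, a contradiction.\hfill$\Box$

\medskip We increase $s_0$ so that $(\crit-1)\lambda<(n+2)^2/4$ for $s>s_0$, and we fix $s\in(s_0,2)$.

\step{6.2} We claim that $I_q$ satisfies the Cerami condition: if $I_q(u_j)$ is bounded and $(1+\|u_j\|)\|I_q'(u_j)\|\to0$, then a subsequence of $(u_j)$ converges.

\smallskip\noindent{\it Proof of the Claim:} By compactness, it is enough to show that $(u_j)$ is bounded. We argue as in \cite{je}. Suppose that $Q(u_j)\to\infty$, and let $v_j=u_j/Q(u_j)^{1/2}\rightharpoonup v$. The functions $|x|f(x,u_j)/Q(u_j)^{1/2}$ are bounded in $L^2$ and converge almost everywhere to $\lambda v/|x|$. So $\Delta v+av=\lambda v/|x|^2$, and therefore $v=0$. It follows that $I_q(Rv_j)\to R^2/2$ for every $R>0$. But $f(x,u)/u$ is nondecreasing in $|u|$, which gives $I_q(tu)\leq I_q(u)+\frac12|I_q'(u)u|$ for $t\in[0,1]$. So $R^2/2\leq\sup_jI_q(u_j)$ for all $R$, a contradiction.\hfill$\Box$

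\step{6.3} We apply the symmetric mountain pass scheme of \cite{ar}. Let $q$ range over $[1+\crit/2,\crit)$, and let $k\geq1$. Since $\lambda>n^2/4$, some function in $C_c^\infty(\rnm)$ has Hardy quotient less than $\lambda$. We take $k$ small dilates of it with disjoint supports. They span a space $X_k\subset H^1_0(\Omega)$ on which $Q(u)-\lambda\int u^2/|x|^2$ is negative definite. As $R\to\infty$, $2R^{-2}I_q(Ru)$ tends to this form, uniformly in $q$ and on the unit sphere of $X_k$. So there is a closed ball $D_k\subset X_k$, centered at $0$ and independent of $q$, such that $I_q<0$ on $\partial D_k$. We set
$$c_{k,q}=\inf_h\max_{D_k}I_q\circ h,$$
where $h:D_k\to H^1_0(\Omega)$ is odd, continuous, and equal to the identity on $\partial D_k$. Then $c_{k,q}\leq\frac12\max_{D_k}Q$.

For a lower bound, let $N_q(u)=\int|u|^q|x|^{-s}$, so that $I_q\geq\frac12Q-\frac1qN_q$. Given $h$, the set
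$$\OO=\{y\in D_k:\ h(y)=0\hbox{ or }Q(h(y))>N_q(h(y))\}$$
is an open symmetric neighborhood of $0$ whose closure does not meet $\partial D_k$. On $h(\partial\OO)$ we have $Q=N_q>0$. There, the H\"older and Hardy-Sobolev inequalities give $Q\geq c$, $N\geq c$ and $I_q\geq cQ$, with $c>0$ independent of $k$ and $q$. In particular $c_{k,q}>0$. By Step 6.2 and the equivariant deformation lemma under the Cerami condition \cite{bbf}, there is a critical point $u_{k,q}$ of $I_q$ at the level $c_{k,q}$.

If $c_{k,q}<b$, we can choose $h$ such that $Q\leq b/c$ on $h(\partial\OO)$. Lemma \ref{lem:genus} of Appendix B then gives an odd continuous map $\partial\OO\to\rr^L\setminus\{0\}$, where $L=L(b)$ does not depend on $k$ or $q$. By Borsuk's theorem, $k\leq L$. Hence
\begin{equation}\label{levels}
\inf_qc_{k,q}\to\infty\quad\hbox{as }k\to\infty.
\end{equation}

We now fix $k$ and let $q\to\crit$, so that $\sigma\to0$. For $q$ close to $\crit$, Step 6.1 shows that $u_{k,q}$ satisfies \eqref{below}. So it solves the untruncated equation, and $Q(u_{k,q})=\frac{2q}{q-2}c_{k,q}$ is bounded. By part 3) of Theorem \ref{th:cpct}, a subsequence converges in $C^1(\overline\Omega)$ to a solution $u_k$ of \eqref{eq}. By \eqref{levels}, $Q(u_k)\to\infty$.\hfill$\Box$

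\subsection{Proof of Theorem \ref{th:nodal}}
Here $s\in(0,2)$ is arbitrary. A \emph{$k$-partition} is a family $(u_1,\dots,u_k)$ of nonzero nonnegative functions in $H^1_0(\Omega)$ such that $u_iu_j=0$ for $i\neq j$. Let $\ell_k$ be the infimum of $\sum_i\E(u_i)$ over all $k$-partitions, and let $\ell_0=0$. We always normalize the functions of an optimal partition. Since $t\mapsto t^{2/\crit}$ is strictly subadditive, none of these functions is the sum of two nonzero elements of $H^1_0(\Omega)$ with zero product. We say that they are \emph{indecomposable}. Steps 6.4 and 6.5 hold for every $(\Omega,a)$ considered in this section.

\step{6.4} Let $(u_i)$ be optimal, and let $\hat u_i=u_i-\sum_{j\neq i}u_j$. As in \cite{ctv}, we claim that
\begin{equation}\label{ineq}
\Delta u_i+au_i\leq\frac{u_i^{\crit-1}}{|x|^s}\quad\hbox{and}\quad\Delta\hat u_i+a\hat u_i\geq\frac{|\hat u_i|^{\crit-2}\hat u_i}{|x|^s}\quad\hbox{in }\Omega.
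\end{equation}

\noindent{\it Proof of the Claim:} Let $0\leq\phi\in C_c^\infty(\Omega)$, let $t>0$ be small, and let $w_j=(u_j-t\phi)^+$. We may replace $u_j$ by $w_j$ in the partition, so $\E(w_j)\geq\E(u_j)$. Moreover $Q(w_j)\leq Q(u_j-t\phi)$, and
$$N(w_j)=N(u_j)-\crit t\int\frac{u_j^{\crit-1}\phi}{|x|^s}+o(t).$$
These three facts give the first inequality, and also $Q(w_j)-Q(u_j)=O(t)$.

We now keep $w_j$ for $j\neq i$, and we redefine $w_i=(\hat u_i+t\phi)^+$. This is a partition, and $\hat u_i+t\phi=w_i-\sum_{j\neq i}w_j$. So $\sum_jQ(w_j)=Q(\hat u_i+t\phi)$, and likewise for $N$. It follows that $Q(w_i)-Q(u_i)$ and $N(w_i)-N(u_i)$ are $O(t)$ too. Taylor's formula gives
\begin{align*}
0\leq\sum_j\big(\E(w_j)-\E(u_j)\big)={}&\frac\crit{\crit-2}\big(Q(\hat u_i+t\phi)-Q(\hat u_i)\big)\\
&-\frac2{\crit-2}\big(N(\hat u_i+t\phi)-N(\hat u_i)\big)+O(t^2).
\end{align*}
Dividing by $t$ and letting $t\to0$, we get the second inequality.\hfill$\Box$

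\step{6.5} We claim that each $\ell_k$ is attained by a partition with $\E(u_i)<E_0$ for all $i$.

\smallskip\noindent{\it Proof of the Claim:} We first show that if $j=0$, or if $\ell_j$ is attained, then
\begin{equation}\label{bind}
\ell_{j+1}<\ell_j+E_0.
\end{equation}
Let $(u_i)$ attain $\ell_j$. By \eqref{ineq}, we can apply Lemma \ref{lem:agmon} with $b$ large, $V=u_i^{\crit-2}+(b-a)|x|^s$ and $R$ small. So $\int|x|^{-2}e(u_i)<\infty$, and $\int_{B_\rho}e(u_i)=o(\rho^2)$. We can therefore cut the $u_i$ off so that they vanish in $B_{2\sqrt\mu}$, at a cost $o(\mu)$. Next, let $U\in\G_0$, and let $V_\mu$ be obtained by cutting $U$ off between the radii $\frac12\mu^{-1/2}$ and $\mu^{-1/2}$. The decay of $U$ gives $\E_0(V_\mu)=E_0+O(\mu^{n/2})$. Lemma \ref{lem:exp} and \eqref{axial} provide a function $w_\mu\geq0$, supported in $B_{2\sqrt\mu}$, with $\E(w_\mu)\leq E_0-c\mu$. Adding it to the partition proves \eqref{bind}.

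We now argue by induction, so that \eqref{bind} holds for all $j<k$. Let $(u_i^l)$ be a normalized minimizing sequence for $\ell_k$, with $u_i^l\rightharpoonup u_i$. Then $u_iu_j=0$ for $i\neq j$. The remainder $z^l=u_i^l-u_i$ tends to $0$ in $L^\crit$ away from the origin. Cutting off and flattening give $Q(z^l)\geq S_0N(z^l)^{2/\crit}+o(1)$. By the Brezis-Lieb lemma,
$$\liminf_l\E(u_i^l)\geq\min\{\E(u_i),E_0\},$$
where $\E(0)=+\infty$. If $j$ is the number of indices with $\E(u_i)<E_0$, we get $\ell_k\geq\ell_j+(k-j)E_0$. By \eqref{bind}, $j=k$. So $(u_i)$ is an optimal partition.\hfill$\Box$

\medskip For $k=2$ we have $\hat u_1=-\hat u_2$. So $u_1-u_2$ solves \eqref{eq}, by \eqref{ineq}. It has two nodal domains, by indecomposability. This proves the last sentence of Theorem \ref{th:nodal}.

\step{6.6} Let $(\Omega,a)$ be an $r$-pair, let $(u_1,\dots,u_k)$ be given by Step 6.5, and let $\mu_i$ be a scale of $u_i$. We claim that there is $r_0=r_0(D,s)$ such that, for $r<r_0$ and all $k$ and $i$,
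\begin{equation}\label{ring}
u_i>0\quad\hbox{almost everywhere in }\Omega\cap\{\mu_i/2<|x|<2\mu_i\}.
\end{equation}

\noindent{\it Proof of the Claim:} Proposition \ref{prop:conc}, with $m=0$, applies to every sequence of such functions $u_i$ along which $r\to0$, whatever $k$ and $i$ are. So for $r$ small, the first bound in \eqref{tails} holds with a single constant. Moreover, there is $L(r)\to\infty$ such that $\max\{\mu_i/\mu_j,\mu_j/\mu_i\}\geq L(r)$ for $i\neq j$. Otherwise, in the limit, two positive functions on $\rnm$ would have zero product.

Suppose that \eqref{ring} fails along a sequence $r\to0$. We rescale all functions by $\mu_i$, setting $\tilde u_j=\mu_i^{(n-2)/2}u_j(\mu_i\,\cdot)$, and we let $z=\sum_{j\neq i}\tilde u_j$. By \eqref{tails},
$$\int_{1/8<|x|<8}e(z)\leq C\sum_{j\neq i}\min\Big\{\frac{\mu_i}{\mu_j},\frac{\mu_j}{\mu_i}\Big\}^2\leq C\sum_{l\geq1}L(r)^{-2l}\to0.$$
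By \eqref{ineq}, $\Delta z\leq z^{\crit-1}/|x|^s$. On this annulus, $z^{\crit-2}$ is bounded in $L^{n/(2-s)}$, and $\frac n{2-s}>\frac n2$. The local bound for subsolutions gives $\eta:=\sup_{1/4\leq|x|\leq4}z\to0$.

Let $\OO=(\Omega/\mu_i)\cap\{1/4<|x|<4\}$ and $b=a\mu_i^2$. Since $\mu_i=o(r)$, we have $b\to0$, and $\Omega$ may be replaced by $D$ in the definition of $\OO$. Let $h_1\in H^1_0(\OO)$ solve
$$\Delta h_1+bh_1=\min\{\tilde u_i^{\crit-1}|x|^{-s},1\}.$$
Let $\zeta\geq0$ be a smooth radial function that vanishes for $1/3\leq|x|\leq3$ and equals $1$ for $|x|\in\{1/4,4\}$. Let $h_2$ solve $\Delta h_2+bh_2=4^s$ in $\OO$, with $h_2=\zeta$ on $\partial\OO$. The second inequality of \eqref{ineq} and the maximum principle give $\tilde u_i-z\geq h_1-\eta h_2$ in $\OO$.

Let $d$ be the distance to $\partial(\Omega/\mu_i)$. For $1/2<|x|<2$ we have $h_2\leq Cd$. There we also have $h_1\geq cd$, by Hopf's lemma, because $\tilde u_i$ converges to a positive function. So $\tilde u_i>0$ in this region as soon as $\eta<c/C$, a contradiction.\hfill$\Box$

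\step{6.7} Let $r<r_0$, and order the scales so that $\mu_1>\dots>\mu_k$. Set $\mu_0=\infty$ and $\mu_{k+1}=0$. By \eqref{ring}, $u_i$ vanishes on the annulus around $\mu_j$ for every $j\neq i$. Being indecomposable, it is supported in $\{2\mu_{i+1}\leq|x|\leq\mu_{i-1}/2\}$.

Let $u=\sum_i(-1)^iu_i$. The open sets $\OO_i=\Omega\cap\{\mu_{i+1}/2<|x|<2\mu_i\}$, $0\leq i\leq k$, cover $\Omega$. For $1\leq i<k$, we have $\hat u_i=-\hat u_{i+1}=\pm u$ in $\OO_i$. In $\OO_0$ we have $\hat u_1=u_1=-u$, and in $\OO_k$ we have $\hat u_k=u_k=\pm u$. In each case, \eqref{ineq} shows that $u$ is both a subsolution and a supersolution. So $u$ solves \eqref{eq}, and $u\in C^1(\overline\Omega)$. The sets $\{u_i>0\}$ are then open, and they are connected by indecomposability. Thus $u$ has exactly $k$ nodal domains.\hfill$\Box$

\section{Appendix A: Anisotropy of the ground states in wedges}

\begin{prop}\label{prop:aniso}
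(a) Let $n\geq3$ and $II_0(x',x')=\sum_{j=3}^n(x_2^2-x_j^2)-\eta|x'|^2$, so that $H(0)=-(n-1)\eta$. If $\eta>0$ is small, then $\K>0$ on $\G_1$.

(b) Let $n\geq4$ and $II_0(x',x')=\sum_{j=2}^n\alpha_{j-1}x_j^2$, with $\alpha_1=\alpha_2>0$. If $m$ is large, then $\K>0$ on $\G_m$.
\end{prop}

\step{7.1} We prove (a) by polarization, in the spirit of \cite{bww}. Let $U\in\G_1$ and $j\geq3$, and let $\tau$ be the reflection that exchanges $x_2$ and $\pm x_j$. Let $U^*$ be equal to $\max\{U,U\circ\tau\}$ where $x_2>\pm x_j$, and to $\min\{U,U\circ\tau\}$ elsewhere. Then $U^*\in H^1_0(W_1)$, and it has the same $Q_0$ and $N$ as $U$. So it is a minimizer, and it solves the same equation.

In $T=\{x_1<0,\ x_2>\pm x_j>0\}$, the function $|U-U\circ\tau|=U^*-U^*\circ\tau$ is therefore superharmonic. On the face $x_j=0$ of $T$, we have $U>0=U\circ\tau$. By the strong maximum principle, $U>U\circ\tau$ in $T$. By Hopf's lemma, $|\nabla U|>|\nabla U|\circ\tau$ on the face $x_1=0$. Adding the contributions of the two signs, we get
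$$\int_{\partial\rnm}(x_2^2-x_j^2)|\nabla U|^2>0.$$
The set $\G_1$ is compact, by Lemma \ref{lem:ground}. This integral and $M(U)$ are continuous on it, by \eqref{rellich} and Lemma \ref{lem:agmon}. This proves (a).

\step{7.2} We turn to (b). Let $U\in\G_m$. The estimates below are uniform in $U$, and the constants do not depend on $m$. Let $\rho=(x_2^2+x_3^2)^{1/2}$ and $A_\eta=\{\rho<(1-\eta)|x|\}$. The Poincar\'e inequality in the angular variable reads
\begin{equation}\label{ang}
\int|\nabla w|^2\geq m^2\int\frac{w^2}{\rho^2}\quad\hbox{for }w\in H^1_0(W_m).
\end{equation}
We claim that, for each $\eta\in(0,1)$,
\begin{equation}\label{loc}
\int_{A_\eta}\frac{U^\crit}{|x|^s}=o(E_m)\quad\hbox{as }m\to\infty.
\end{equation}

\noindent{\it Proof of the Claim:} Let $y=(x_1,x_4,\dots,x_n)$ and $\delta>0$. A Whitney covering of $\{\rho>0\}$ gives functions $\chi_i(\rho,y)$ with $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\leq C_\delta\rho^{-2}$. We take it so fine that a translation in $y$ moves the support of each $\chi_i$ into $\{x_1<0,\ |x|\leq(1+\delta)\rho\}$. The norm $\|w\|_*=(\int|w|^\crit\rho^{-s})^{1/\crit}$ is invariant under these translations. By the triangle inequality in $L^{\crit/2}$ and \eqref{ang},
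\begin{align*}
S_m\|U\|_*^2\leq\sum_iS_m\|\chi_iU\|_*^2&\leq(1+\delta)^{2s/\crit}\sum_iQ_0(\chi_iU)\\
&\leq(1+\delta)^{2s/\crit}(1+C_\delta m^{-2})Q_0(U).
\end{align*}
Since $Q_0(U)=S_mN(U)^{2/\crit}$ and $\delta$ is arbitrary, $\int U^\crit\rho^{-s}\leq(1+o(1))N(U)$. As $\rho\leq|x|$ and $N(U)=E_m$, this gives \eqref{loc}.\hfill$\Box$

\step{7.3} Let $Z=\int|x|^{1-s}U^\crit$. We claim that, for all $\eta\in(0,1)$ and $l\geq1$, and for $m$ large,
\begin{equation}\label{fast}
\int_{\partial\rnm\cap A_\eta}|x|^2|\nabla U|^2\leq C_{\eta,l}\,m^{-l}Z.
\end{equation}

\noindent{\it Proof of the Claim:} For $\phi=|x|^{1/2}\chi(x/|x|)$ with $\chi$ smooth, the equation gives
\begin{equation}\label{test}
Q_0(\phi U)=\int\frac{\phi^2U^\crit}{|x|^s}+\int|\nabla\phi|^2U^2.
\end{equation}
With $\chi=1$ and \eqref{ang}, we get for $m\geq2$
\begin{equation}\label{Z}
\int\frac{U^2}{|x|}\leq Z\quad\hbox{and}\quad Q_0(|x|^{1/2}U)\leq2Z.
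\end{equation}
Now let $\eta'<\eta$, and let $\chi$ be supported in $A_{\eta'}$ and equal to $1$ on $A_\eta$. By H\"older's inequality and \eqref{loc}, the first term on the right of \eqref{test} is at most $o(E_m^{1-2/\crit})S_m^{-1}Q_0(\phi U)=o(1)Q_0(\phi U)$. With \eqref{ang}, this yields
$$m^2\int_{A_\eta}\frac{U^2}{|x|}+\int_{A_\eta}|x|e(U)\leq C\int_{A_{\eta'}}\frac{U^2}{|x|}.$$
Iterating and using \eqref{Z}, we get $\int_{A_\eta}|x|e(U)\leq C_{\eta,l}m^{-l}Z$ for all $\eta$ and $l$. Then \eqref{fast} follows from \eqref{rellich} with $\psi=|x|^2\chi(x/|x|)^2$.\hfill$\Box$

\step{7.4} We finally bound $M(U)$ from below. The Hardy and Sobolev inequalities give $\int|w|^\crit|x_1|^{-s}\leq CQ_0(w)^{\crit/2}$ on $H^1_0(\rnm)$. By H\"older's inequality and \eqref{Z}, for $t>0$,
$$\int_{|x_1|<t|x|}|x|^{1-s}U^\crit\leq t^s\int\frac{(|x|^{1/2}U)^2U^{\crit-2}}{|x_1|^s}\leq Ct^sE_m^{(\crit-2)/2}Z.$$
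A test function supported in a ball of radius $c/m$ shows that $E_m$ is bounded by a power of $m$. So the right-hand side is at most $Z/2$ for $t=cm^{-l_0}$, with $l_0=l_0(n,s)$. By \eqref{mass}, $M(U)\geq cm^{-l_0}Z$.

Together with \eqref{fast}, this shows that $A_\eta$ contributes only $o(M(U))$ to $M(U)$ and to $\K(U)$. For $\eta$ small, $II_0(x,x)\geq\frac12\alpha_1|x|^2$ on $\partial\rnm\setminus A_\eta$. Hence $\K(U)\geq(\frac12\alpha_1-o(1))M(U)>0$, which proves (b).\hfill$\Box$

\section{Appendix B: A bound on the genus}

\begin{lem}\label{lem:genus}
Let $b,c>0$. There are an integer $L$ and an odd continuous map from $X=\{u\in H^1_0(\rn):\ Q_0(u)\leq b,\ N(u)\geq c\}$ to $\rr^L\setminus\{0\}$.
\end{lem}

\begin{proof}
Let $A=\{1<|x|<2\}$. For $u\in X$ and $j\in\mathbb Z$, let $u_j$ be the restriction of $2^{j(n-2)/2}u(2^j\,\cdot)$ to $A$. By Hardy's inequality, $\sum_j\|u_j\|_{H^1(A)}^2\leq C$. Also $\sum_j\|u_j\|_\crit^\crit\geq c$. By Sobolev's inequality on $A$, some $u_j$ therefore satisfies $\|u_j\|_\crit\geq c'>0$.

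Let $(\phi_i)$ be an orthonormal basis of $L^2(A)$, and let $l_{ij}(u)=\int_Au_j\phi_i$. The embedding $H^1(A)\subset L^\crit(A)$ is compact, so there is $\delta>0$ such that $\max_{i,j}|l_{ij}(u)|>\delta$ for all $u\in X$. Since $\sum l_{ij}(u)^2\leq C$, at most $L=\lceil C/\delta^2\rceil$ of the numbers $|l_{ij}(u)|$ exceed $\delta$. We choose distinct numbers $t_{ij}\in[0,1]$ and set
$$\Psi(u)=\sum_{i,j}\operatorname{sgn}(l_{ij}(u))\,(|l_{ij}(u)|-\delta)^+\,(1,t_{ij},\dots,t_{ij}^{L-1}).$$
This map is odd and Lipschitz on $X$. It does not vanish, because any $L$ of these Vandermonde vectors are linearly independent.
\end{proof}

\end{document}
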